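\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[centering,text={15.5cm,22cm}]{geometry}
\usepackage[linktocpage]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Quot}{Quot}

\title{A short proof of the restriction theorem for stability scattering diagrams}
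\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen, Mandel and Qin proved that the stability scattering diagram of a covering quiver with potential restricts to that of the base, provided the indecomposable projective modules admit nice gradings. We give a short proof in which the restriction is read off from a specialization of variables. It uses no deck group, and so extends the theorem to coverings which are not normal. The same argument treats cyclic coverings with homogeneous potential and coverings of oriented surfaces.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{Background}

Let $(Q,W)$ be a quiver with potential and $J$ its completed Jacobian algebra. Bridgeland \cite{Bri} organized the counts of semistable $J$-modules into a consistent scattering diagram $\fD^\st(J)$. If $\pi\colon (Q,W)\to(\ov Q,\ov W)$ is a covering, then the space of stability conditions for $\ov Q$ lies inside the one for $Q$. Slicing along this subspace gives the \emph{restriction} $\ov{\fD^\st(J)}$. For the cluster scattering diagrams of \cite{GHKK}, this operation was studied in \cite{Zho,MQ}.

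\begin{quest}
When is $\ov{\fD^\st(J)}$ equivalent to the diagram $\fD^\st(\ov J)$ of the base?
\end{quest}

Chen, Mandel and Qin \cite{CMQ} showed that the existence of nice gradings is sufficient, and applied this to once-punctured closed surfaces. More recently, Aspman, Closset, Furrer and Manschot \cite{ACFM} proposed a similar covering formula for BPS invariants. They derive it in special cases, in part by means of a homomorphism defined on the deck-invariant part of the wall-crossing Lie algebra. We know of no proof of the theorem of \cite{CMQ} other than the original one.

\subsection*{Main Result}

Coverings and restrictions are defined in \S\ref{sec:res}, and nice gradings in \S\ref{sec:rep}.

\begin{thm}\label{thm:main}
Let $\pi\colon (Q,W)\to(\ov Q,\ov W)$ be a $d:1$ covering of quivers with potential, not necessarily normal. Suppose that each module $P_k=Je_k$, $k\in Q_0$, admits a nice grading. Then the restriction $\ov{\fD^\st(J)}$ exists and is equivalent to $\fD^\st(\ov J)$.
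\end{thm}

The case of a normal covering is the main theorem \cite[Theorem 1.3]{CMQ}. We keep two things from its proof. One is the starting point, the formula of Nagao and Bridgeland for the total wall-crossing in terms of quotients of the $P_k$. The other is the idea of comparing these quotients by a $\C^*$-action. Two changes make the proof short.

First, we compare the diagrams through the ring homomorphism which identifies the variables in each fiber of $\pi$. If it intertwines the two total wall-crossings, then a comparison of signs shows that it intertwines the wall-crossings along every path (Proposition \ref{prop:res}). This one argument replaces the invariance under the deck group, the consistency theorem for restrictions \cite[Theorem A.7]{MQ}, and the appeal to the reconstruction theorem of \cite{GHKK}.

Second, we never compare the algebras $J$ and $\ov J$. In \cite[\S 4]{CMQ} one constructs a homomorphism $\ov J\to J$ and proves that it is injective. One then chooses path bases, grades auxiliary quotient algebras depending on $k$, and lifts fixed submodules one basis vector at a time. Here path lifting shows that the two projective modules have the same generators and relations, and we grade only this one vector space.

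The same lemmas give the following result. Its weight zero case contains \cite[Theorem 1.6]{CMQ} on non-wrapping potentials, which was proved there by passing to a sequence of larger coverings.

\begin{thm}\label{thm:cyclic}
Give each arrow $\ov a$ of $\ov Q$ a weight $w(\ov a)\in\Z$. Suppose that all cycles in $\ov W$ have the same total weight, and that it is divisible by $d$. Let $\pi$ be the cyclic $d:1$ covering in which the lifts of $\ov a$ move up $w(\ov a)$ sheets modulo $d$. Then $\ov{\fD^\st(J)}$ is equivalent to $\fD^\st(\ov J)$.
\end{thm}

Several ingredients are known, and we include their brief proofs. Lemma \ref{lem:factor} is due to Kontsevich and Soibelman \cite{KS}; see \cite[\S 3]{Bri}. Lemma \ref{lem:lift} is an instance of the classical fact that push-down along a covering preserves projectives \cite{BG}. Lemma \ref{lem:torus} is a form of the localization method of Cerulli Irelli \cite{CI} and Haupt \cite{Hau}; see also \cite{Rei}, and \cite{Rio} for a recent treatment by idempotents. We have not seen the argument of Proposition \ref{prop:res} elsewhere. The proof of Theorem \ref{thm:main} quotes only Theorem \ref{thm:NB}, which does not involve coverings, and the fact that a variety with a fixed-point-free $\C^*$-action has Euler characteristic zero \cite{BB}.

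\section{Scattering Diagrams}\label{sec:scat}

\subsection*{Lie algebras}

Let $Q$ be a finite quiver, with source and target maps $s,t$. Put $N^+=\N^{Q_0}\setminus\{0\}$ and $|n|=\sum_i n_i$. Define
\[
A=\Q[x_i^{\pm1}: i\in Q_0][[u_i: i\in Q_0]],\qquad
y_i=u_i\prod_{s(a)=i}x_{t(a)}\prod_{t(a)=i}x_{s(a)}^{-1}.
\]
The \emph{degree} of a monomial $x^mu^n$ is the vector $n$. For $n\in N^+$, the derivation
\[
D_n=y^n\sum_i n_i\,x_i\frac{\partial}{\partial x_i}
\]
raises degrees by $n$, and $[D_n,D_{n'}]$ is an integer multiple of $D_{n+n'}$. The formal sums $\sum_n c_nD_n$ form the usual wall-crossing Lie algebra, in its faithful representation with principal coefficients $u_i$. Their exponentials form a group $G$ of continuous ring automorphisms of $A$ which fix the $u_i$.

\subsection*{Scattering Diagrams}

Let $M_\R=\R^{Q_0}$, viewed as the dual of the space of dimension vectors. A \emph{wall} is a polyhedral cone of codimension one lying in some hyperplane $n^\perp\subset M_\R$, $n\in N^+$, together with an element $\exp(\sum_{r\ge1}c_rD_{rn})\in G$. A \emph{scattering diagram} is a set of walls of which, for each $l$, only finitely many are nontrivial up to total degree $l$.

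Call $\theta\in M_\R$ \emph{general} if $\theta(n)\ne0$ for all $n\in N^+$. Given a generic path between general points, multiply the elements of the walls it crosses, with later crossings on the left. The exponent is $1$ or $-1$ according as the pairing with $n$ decreases or increases. Two diagrams are \emph{equivalent} if all these products agree. A diagram is \emph{consistent} if the product depends only on the endpoints $\theta,\theta'$ of the path, and we then denote it by $\fp(\theta,\theta')$.

Choose points $\theta_+$ and $\theta_-$ in the open positive and negative orthants, which meet no walls. The \emph{total wall-crossing} of a consistent diagram is $\Theta=\fp(\theta_+,\theta_-)$. For general $\theta$, put
\[
g_-(\theta)=\fp(\theta_+,\theta),\qquad g_+(\theta)=\fp(\theta,\theta_-),
\]
so that
\begin{equation}\label{eq:factor}
\Theta=g_+(\theta)\,g_-(\theta),\qquad \fp(\theta,\theta')=g_-(\theta')\,g_-(\theta)^{-1}.
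\end{equation}
Let $G_\pm(\theta)\subset G$ be the subgroup of exponentials of series in the $D_n$ with $\pm\theta(n)>0$.

\begin{lem}\label{lem:factor}
We have $g_\pm(\theta)\in G_\pm(\theta)$.
\end{lem}

\begin{proof}
Work up to a fixed total degree, and choose $\theta_\pm$ so that the segments $[\theta_+,\theta]$ and $[\theta,\theta_-]$ are generic paths. The first meets $n^\perp$ only if $\theta(n)<0$, and the second only if $\theta(n)>0$.
\end{proof}

\subsection*{Stability Scattering Diagrams}

Paths are composed from right to left, and $e_i$ is the trivial path at $i$. Let $W$ be a potential, possibly infinite. The completed Jacobian algebra $J$ is the quotient of the completed path algebra over $\C$ by the closed ideal generated by the cyclic derivatives $\partial_aW$ \cite{DWZ}. Let $\fm$ be its arrow ideal, and let $P_k=Je_k$.

For a left module $V$, let $\Quot_n(V)$ be the variety of its nilpotent quotients with dimension vector $n$, and put
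\[
F(V)=\sum_{n\in\N^{Q_0}}\chi(\Quot_n(V))\,y^n\in A.
\]
A nilpotent module of dimension at most $l$ is killed by $\fm^l$, because its radical series decreases strictly. Hence
\begin{equation}\label{eq:trunc}
F(P_k)\ \text{and}\ F(P_k/\fm^lP_k)\ \text{agree up to total degree $l$.}
\end{equation}

As in \cite{CMQ}, the diagram $\fD^\st(J)$ is the one obtained by Bridgeland's construction from the Hall algebra of nilpotent $J$-modules. We need only the following property, which in fact determines it up to equivalence.

\begin{thm}[Nagao \cite{Nag}, Bridgeland {\cite[Theorem 1.4]{Bri}}]\label{thm:NB}
The diagram $\fD^\st(J)$ is consistent, and its total wall-crossing satisfies $\Theta(x_k)=x_kF(P_k)$ for all $k\in Q_0$.
\end{thm}

Bridgeland proves this formula in the Hall algebra of an arbitrary quiver with relations \cite[Theorem 10.1, Proposition 8.4]{Bri}. The integration map \cite[Theorem 7.4]{Nag} then replaces each variety by its Euler characteristic. For nilpotent modules, the formula up to total degree $l$ is obtained by taking the algebra $J/\fm^l$, which involves only finitely many terms of $W$.

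\begin{rem}
Frozen vertices only add directions to $M_\R$ along which every wall of $\fD^\st(J)$ is translation invariant, so we lose nothing by omitting them. The sources above exclude loops and $2$-cycles, but none of our arguments depends on this.
\end{rem}

\section{Restriction Along a Covering}\label{sec:res}

\subsection*{Coverings}

A map of quivers $\pi\colon Q\to\ov Q$, written $i\mapsto\ov i$ and $a\mapsto\ov a$, is a \emph{$d:1$ covering} if the following hold.
\begin{itemize}
\item Every vertex of $\ov Q$ has $d$ preimages.
\item For every $i\in Q_0$, the arrows starting at $i$ map bijectively to those starting at $\ov i$, and likewise for the arrows ending at $i$.
\end{itemize}
Thus a path in $\ov Q$ has a unique lift once the lift of any one of its vertices is chosen. The coverings in \cite{CMQ} are the \emph{normal} ones, that is, the quotients by a group of order $d$ acting freely. Objects attached to $\ov Q$ will carry a bar.

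We also write $\pi$ for the map on dimension vectors which sums over each fiber, and for the continuous ring homomorphism
\[
\pi\colon A\to\ov A,\qquad x_i\mapsto x_{\ov i},\quad u_i\mapsto u_{\ov i}.
\]
The second condition above gives $\pi(y^n)=y^{\pi(n)}$. Dually, define $\kappa\colon\ov M_\R\to M_\R$ by $(\kappa\ov\theta)(n)=\ov\theta(\pi(n))$. Since $\pi(N^+)\subset\ov N{}^+$, the map $\kappa$ takes general points to general points.

\subsection*{Restriction}

Define a map of sets $\pi_*\colon G\to\ov G$ by
\[
\pi_*\exp\Big(\sum_n c_nD_n\Big)=\exp\Big(\frac1d\sum_n c_nD_{\pi(n)}\Big).
\]
Let $\fD$ be a consistent diagram for $Q$. A diagram for $\ov Q$ is a \emph{restriction} of $\fD$ if its product along every generic path, from $\ov\theta$ to $\ov\theta{}'$ say, equals $\pi_*\fp(\kappa\ov\theta,\kappa\ov\theta{}')$. Any two restrictions are equivalent, and we write $\ov\fD$ for any one of them.

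This is the definition in \cite[\S 3]{CMQ}, where $\fp(\kappa\ov\theta,\kappa\ov\theta{}')$ is computed along a small deformation of the path. The factor $1/d$ is contained there in the multipliers of the quotient seed, which make the Lie algebra generator of degree $\ov n$ act as $D_{\ov n}/d$.

\begin{prop}\label{prop:res}
Let $\fD$ and $\fE$ be consistent diagrams for $Q$ and $\ov Q$, with total wall-crossings $\Theta$ and $\ov\Theta$. If $\pi\circ\Theta=\ov\Theta\circ\pi$, then $\fE$ is a restriction of $\fD$.
\end{prop}

\begin{proof}
Let $\ov\theta$ be general and put $\theta=\kappa\ov\theta$. Write $g_\pm=g_\pm(\theta)$ for the factors of $\Theta$, and $\ov g_\pm=\ov g_\pm(\ov\theta)$ for those of $\ov\Theta$. The hypothesis $\pi g_+g_-=\ov g_+\ov g_-\pi$ can be rewritten as
\[
\ov g_+^{\,-1}\,\pi\,g_+=\ov g_-\,\pi\,g_-^{-1}.
\]
Apply both sides to $x_k$, and use Lemma \ref{lem:factor} together with $\ov\theta(\pi(n))=\theta(n)$. The left side gives $x_{\ov k}$ plus terms of degrees $\ov n$ with $\ov\theta(\ov n)>0$. The right side gives $x_{\ov k}$ plus terms of degrees $\ov n$ with $\ov\theta(\ov n)<0$. So both give $x_{\ov k}$. Both sides are continuous ring homomorphisms sending $u_i$ to $u_{\ov i}$, so both equal $\pi$. In particular $\pi g_-=\ov g_-\pi$.

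Now take two general points, and put $\fp=\fp(\kappa\ov\theta,\kappa\ov\theta{}')$ and $\ov\fp=\ov\fp(\ov\theta,\ov\theta{}')$. By \eqref{eq:factor} we have $\pi\fp=\ov\fp\pi$. The logarithm is a convergent power series in $\fp-1$, so also $\pi\circ\log\fp=(\log\ov\fp)\circ\pi$. Write $\log\fp=\sum c_nD_n$ and $\log\ov\fp=\sum\ov c_{\ov n}D_{\ov n}$, and evaluate this identity on $x=\prod_{i\in Q_0}x_i$. Since
\[
D_n(x)=|n|\,y^nx,\qquad D_{\ov n}(\pi(x))=d\,|\ov n|\,y^{\ov n}\pi(x),\qquad |\pi(n)|=|n|,
\]
we obtain $\sum_{\pi(n)=\ov n}c_n=d\,\ov c_{\ov n}$. This says that $\ov\fp=\pi_*\fp$.
\end{proof}

\section{Covering of Projective Modules}\label{sec:rep}

\subsection*{Lifting generators and relations}

Let $\ov W$ be a potential on $\ov Q$ whose cycles have only closed lifts. Let $W$ be obtained from $\ov W$ by replacing each cycle by the sum of its $d$ lifts. We then call $\pi\colon(Q,W)\to(\ov Q,\ov W)$ a \emph{covering of quivers with potential}. By Theorem \ref{thm:NB}, the hypothesis of Proposition \ref{prop:res} for $\fD^\st(J)$ and $\fD^\st(\ov J)$ reads
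\begin{equation}\label{eq:goal}
\pi\big(F(P_k)\big)=F(\ov P_{\ov k})\qquad\text{for all }k\in Q_0.
\end{equation}

The \emph{push-down} of a representation $V$ of $Q$ is the representation $\ov V$ of $\ov Q$ on the same vector space, in which each $e_{\ov i}$ and each $\ov a$ acts as the sum of its lifts.

\begin{lem}\label{lem:lift}
The push-down of $P_k/\fm^lP_k$ is $\ov P_{\ov k}/\ov\fm^{\,l}\ov P_{\ov k}$.
\end{lem}

\begin{proof}
The module $P_k/\fm^lP_k$ is the vector space with basis the paths starting at $k$, modulo the paths of length at least $l$ and the elements $p\,(\partial_aW)\,q$. Here $a$ is an arrow, $q$ is a path from $k$ to $t(a)$, and $p$ is a path starting at $s(a)$. The same description holds for $\ov Q$.

By path lifting, $\pi$ is a length-preserving bijection from the paths starting at $k$ to those starting at $\ov k$, and it respects the actions of $e_{\ov i}$ and $\ov a$. It is also a bijection on the triples $(p,a,q)$: lift $\ov q$, then $\ov a$, then $\ov p$. Finally, $\pi(\partial_aW)=\partial_{\ov a}\ov W$, because each occurrence of $\ov a$ in a cycle of $\ov W$ lifts to $a$ in exactly one lift of that cycle. So $\pi$ matches the relations as well.
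\end{proof}

\subsection*{Euler characteristics}

\begin{lem}\label{lem:torus}
Let $V$ be a finite-dimensional nilpotent representation of $Q$. Suppose that the spaces $e_iV$ are $\Z$-graded in such a way that:
\begin{enumerate}
\item[(a)] each arrow $\ov a$ acts on $\ov V$ by a homogeneous operator;
\item[(b)] if $i\neq i'$ lie in the same fiber, then no degree occurs in both $e_iV$ and $e_{i'}V$.
\end{enumerate}
Then $\pi(F(V))=F(\ov V)$.
\end{lem}

\begin{proof}
View $X=\Quot_{\ov n}(\ov V)$ as a variety of subrepresentations $U\subset\ov V$. Let $Y\subset X$ be the closed subset of those $U$ which are stable under all the $e_i$. Since $a$ acts as $\ov a\,e_{s(a)}$, these $U$ are subrepresentations of $V$, and
\[
Y=\bigsqcup_{\pi(n)=\ov n}\Quot_n(V).
\]
We must show that $\chi(X)=\chi(Y)$.

Let $\lambda\in\C^*$ act on $V$ by $\lambda^r$ in degree $r$. This commutes with the $e_i$, and by (a) it conjugates each $\ov a$ to a nonzero multiple of itself. So $\C^*$ acts on $X$ and preserves $Y$. A fixed point $U$ is a graded subspace, so it is spanned by homogeneous vectors taken from the spaces $e_{\ov i}\ov V$. By (b), each of these vectors lies in a single $e_iV$, so $U\in Y$. Thus $\C^*$ has no fixed points on $X\setminus Y$, and $\chi(X\setminus Y)=0$.
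\end{proof}

\begin{defn}[{\cite[\S 4]{CMQ}}]
A \emph{nice grading} for $P_k$ is an integer-valued function $h$ on the vertices $i$ with $e_iP_k\neq0$, such that:
\begin{enumerate}
\item $h$ takes distinct values at distinct vertices of the same fiber;
\item for the arrows $a$ with $aP_k\neq0$, the difference $h(t(a))-h(s(a))$ depends only on $\ov a$.
\end{enumerate}
\end{defn}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $k$ and $l$, and let $h$ be a nice grading for $P_k$. Put $V=P_k/\fm^lP_k$, and place each nonzero $e_iV$ in degree $h(i)$. As $V$ is a quotient of $P_k$, condition (2) gives (a) and condition (1) gives (b). By Lemmas \ref{lem:torus} and \ref{lem:lift},
\[
\pi\big(F(P_k/\fm^lP_k)\big)=F\big(\ov P_{\ov k}/\ov\fm^{\,l}\ov P_{\ov k}\big).
\]
Since $l$ is arbitrary, \eqref{eq:trunc} gives \eqref{eq:goal}. Now apply Proposition \ref{prop:res}.
\end{proof}

\section{Applications to Cyclic Coverings and Surfaces}

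\subsection{Homogeneous potentials}

\begin{proof}[Proof of Theorem \ref{thm:cyclic}]
Here $Q_0=\ov Q_0\times\Z/d\Z$, and the lifts of $\ov a$ go from $(s(\ov a),r)$ to $(t(\ov a),r+w(\ov a))$. Fix $k=(\ov k,r)$ and put $V=P_k/\fm^lP_k$. Grade the paths of $\ov Q$ by weight. Each $\partial_{\ov a}\ov W$ is homogeneous, so by Lemma \ref{lem:lift} the module $\ov V$ is graded, and (a) holds. The lift from $k$ of a path of weight $m$ ends on the sheet $r+m$. Hence $e_{(\ov i,r')}V$ is the sum of the components of $e_{\ov i}\ov V$ whose degrees are congruent to $r'-r$ modulo $d$, and (b) holds. As before, we obtain \eqref{eq:goal} and apply Proposition \ref{prop:res}.
\end{proof}

\subsection{Surfaces}

\begin{cor}\label{cor:surface}
Suppose that $\ov Q$ is mapped continuously to a compact connected oriented surface $\ov S$, and that the cycles of $\ov W$ are contractible in $\ov S$. Let $\pi$ be pulled back from a connected normal covering $S\to\ov S$ with finite solvable deck group. Then $\ov{\fD^\st(J)}$ is equivalent to $\fD^\st(\ov J)$.
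\end{cor}

\begin{proof}
The covering is a tower of cyclic coverings of oriented surfaces, and contractible loops lift to contractible loops. The identities \eqref{eq:goal} compose, so it suffices to prove them for a cyclic covering. Such a covering is given by a class in $H^1(\ov S;\Z/d\Z)$. This lifts to an integral class, because $H_1(\ov S;\Z)$ is free. Represent the pullback of the integral class to $\ov Q$ by a function $w$ on the arrows. Then $\pi$ is isomorphic to the covering defined by $w$, and every cycle of $\ov W$ has weight zero. So the proof of Theorem \ref{thm:cyclic} gives \eqref{eq:goal}.
\end{proof}

The corollary applies to Labardini-Fragoso's potential \cite{LF} on a triangulated once-punctured closed surface, whose cycles go around either a triangle or the puncture. In \cite[\S 5]{CMQ} this case was obtained for cyclic coverings of degree at least $3$, using Ladkani's basis of the Jacobian algebra \cite{Lad}. The results \cite[Theorems 1.4 and 1.5]{CMQ} on cluster scattering diagrams and bracelets are deduced there from this case and from \cite{Qin,MQ}. We leave that deduction unchanged.

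The last example shows that the hypothesis on gradings in Theorem \ref{thm:main} cannot simply be dropped, and neither can orientability in Corollary \ref{cor:surface}.

\begin{eg}
Let $\ov Q$ have arrows $a_0,a_1\colon1\to2$ and $b_0,b_1\colon2\to3$ and $c_0,c_1\colon3\to1$. Put
\[
\ov W=c_0b_0a_0+c_0b_1a_1+c_1b_0a_1+c_1b_1a_0,
\]
and let $\pi$ be the double covering in which the arrows with index $1$ change sheets. Then $Q$ is the edge graph of an octahedron, the cycles of $W$ bound its faces, and $\pi$ is induced by $S^2\to\R\mathbb P^2$.

In a nilpotent quotient of $\ov P_1$ with dimension vector $(1,1,1)$, the arrows $c_0,c_1$ act by zero. These quotients are therefore the points of $\mathbb P^1\times\mathbb P^1$ satisfying
\[
b_0a_0+b_1a_1=b_0a_1+b_1a_0=0.
\]
There are two, and both have $a_0a_1\neq0$. A quotient pushed down from $Q$ would have $a_0=0$ or $a_1=0$. So the coefficients of $y_1y_2y_3$ on the two sides of \eqref{eq:goal} are $0$ and $2$.

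For a normal covering with deck group $\Pi$, the identity \eqref{eq:goal} is necessary for the equivalence. Indeed, $\Theta$ is $\Pi$-invariant by Theorem \ref{thm:NB}, and evaluating on the variables shows that $\pi\circ\sum_{g\in\Pi}D_{gn}=D_{\pi(n)}\circ\pi$. Hence $\pi\circ\Theta=(\pi_*\Theta)\circ\pi$, while the equivalence would give $\pi_*\Theta=\ov\Theta$.

So here $\ov{\fD^\st(J)}$ is not equivalent to $\fD^\st(\ov J)$. Taking the manifold $\R\mathbb P^2\times[0,1]$, we see that \cite[Corollary 1.7]{CMQ}, which is stated for arbitrary manifolds with boundary, needs a further hypothesis.
\end{eg}

\end{document}
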